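\documentclass[12pt,a4paper]{amsart}

\usepackage{amsthm, amssymb}
\usepackage[left=2cm, right=2cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\sk{\mathcal K}
\def\sL{\mathcal L}
\def\zk{\mathcal Z_{\mathcal K}}
\def\zl{\mathcal Z_{\mathcal L}}
\def\cp{\C P^{\infty}}
\def\cpk{(\C P^{\infty})^{\mathcal K}}
\def\pt{\mathit{pt}}
\def\id{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}

\title[Unrealizability by Whitehead products]{A short proof of unrealizability by iterated higher Whitehead products in moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

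\maketitle

\tableofcontents

\section{Introduction}

Toric topology assigns two spaces to a simplicial complex $\sk$ on $m$ vertices: the moment-angle complex $\zk$ and the Davis--Januszkiewicz space $\cpk$ (see~\cite{BP}). Their homotopy groups agree in dimensions $\geqslant 3$, and $\pi_2(\cpk)$ has a canonical basis $\mu_1,\ldots,\mu_m$. Iterated higher Whitehead products of the $\mu_i$ therefore give elements of $\pi_*(\zk)$. Panov and Ray~\cite{PR} began the study of these elements. For several families of complexes, $\zk$ is now known to be a wedge of spheres represented by such products; see Iriye and Kishimoto~\cite{IK}, and Abramyan and Panov~\cite{AP}.

Following~\cite{Ab}, write $B_\Delta$ for the class of all $\sk$ such that $\zk$ has the homotopy type of a wedge of spheres, and $W_\Delta$ for the subclass where the spheres can be chosen to be linear combinations of iterated higher Whitehead products. Abramyan~\cite[\S7]{Ab} proved that $W_\Delta\neq B_\Delta$, which settled a problem of Buchstaber and Panov~\cite[Problem~8.4.5]{BP}. To show that his example lies in $B_\Delta$, he computes $H_*(\zk)$ from the full subcomplexes of $\sk$, applies the stable splitting of~\cite{BBCG}, and desuspends by the Freudenthal theorem. To show that it is not in $W_\Delta$, he lists the possible arrangements of brackets and excludes them one by one. This step needs a criterion for an iterated product to be defined (see~\cite[\S\S4,\,6]{Ab} and~\cite[Theorem~5.2]{AP}). We know of no other proof.

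We prove the same theorem, for the same complex, with none of these tools (see~\S\ref{example}). The wedge decomposition is obtained by making two attaching maps into projections and collapsing two balls. Unrealizability comes from the classical fact that a higher Whitehead product has zero Hurewicz image, applied in a space lying between $\zk$ and $\cpk$ (Lemma~\ref{key}). Only the outermost bracket is examined, so the argument covers at once repeated indices, non-nested brackets and the whole indeterminacy of the products.

The intermediate spaces appear in the work of Panov and Zeinikesheva~\cite[Proposition~3.1]{PZ} as Borel constructions for coordinate subtori. Splitting a moment-angle complex by means of null-homotopic inclusions is a standard device, used extensively by Grbi\'c and Theriault~\cite{GT}.

Section~\ref{trivial} is a supplement and is not used in the proof. As in~\cite{Ab} and~\cite{AP}, inner brackets of an iterated product are required to be nontrivial. We explain why Abramyan's complex needs this convention, and deduce from the same lemma that $W_\Delta\neq B_\Delta$ even without it.

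\section{Preliminaries}\label{prelim}

Let $\sk$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$. The \emph{polyhedral product} of pairs $(X_1,A_1),\ldots,(X_m,A_m)$ is the space of all $x\in X_1\times\cdots\times X_m$ such that $\{i\mid x_i\notin A_i\}\in\sk$. For $I\subset[m]$, let $Y_I$ be the polyhedral product of the pairs
$$
(X_i,A_i)=
\begin{cases}
(\cp,\pt) &\text{for $i\in I$,}\\
(D^2,S^1) &\text{for $i\notin I$.}
\end{cases}
$$
Thus $Y_\varnothing$ is the \emph{moment-angle complex} $\zk$, and $Y_{[m]}=\cpk$. The map $D^2\to D^2/S^1=\C P^1\subset\cp$ induces maps
$$
\zk\xrightarrow{\ q\ }Y_I\xrightarrow{\ p\ }\cpk.
$$
The next fact is standard (compare~\cite[Theorem~4.3.2]{BP}).

\begin{lemma}\label{fibre}
The map $p$ is the inclusion of the homotopy fibre of the coordinate projection $\cpk\to(\cp)^{[m]\setminus I}=K(\Z^{m-|I|},2)$.
\end{lemma}

\begin{proof}
Pull back the product of the Hopf bundles $S^\infty\to\cp$ along the projection. The total space is the homotopy fibre, and it is the polyhedral product defining $Y_I$ with $(S^\infty,S^1)$ in place of $(D^2,S^1)$. The map $z\mapsto(z,\sqrt{1-|z|^2},0,\ldots)$ is a homotopy equivalence of pairs $(D^2,S^1)\to(S^\infty,S^1)$ which lifts $D^2\to\cp$.
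\end{proof}

In particular, $p$ and $pq$ induce isomorphisms on $\pi_n$ for $n\geqslant3$. We use $pq$ to identify $\pi_n(\zk)$ with $\pi_n(\cpk)$ in these dimensions.

Let $\alpha_k\in\pi_{n_k}(X)$ for $k=1,\ldots,r$, where $r\geqslant2$ and all $n_k\geqslant2$. Put $n=n_1+\cdots+n_r-1$. Removing the top cell from $S^{n_1}\times\cdots\times S^{n_r}$ leaves the \emph{fat wedge} $F$; let $\omega\colon S^n\to F$ be the attaching map of that cell. A \emph{higher Whitehead product} with \emph{arguments} $\alpha_1,\ldots,\alpha_r$ is the class of any composite
$$
S^n\xrightarrow{\ \omega\ }F\xrightarrow{\ f\ }X
$$
in which $f$ restricts to $\alpha_k$ on each $S^{n_k}$ (see~\cite{Po}). We write $[\alpha_1,\ldots,\alpha_r]$ for any such class. Note that $\dim F\leqslant n-1$, so $H_n(F)=0$.

\begin{defn}\label{iterated}
Let $\mu_i\in\pi_2(\cpk)$ be the class of $\C P^1$ in the $i$-th coordinate. Inductively, an \emph{iterated higher Whitehead product} is a higher Whitehead product in $\cpk$ each of whose arguments is either some $\mu_i$ or a nontrivial iterated higher Whitehead product.
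\end{defn}

The products of~\cite{Ab} correspond to particular choices of the maps $f$; we allow all choices. Trivial inner brackets are likewise discarded in~\cite[proof of Proposition~7.2]{Ab}, and they are excluded explicitly in~\cite[Construction~4.4, Theorem~5.1]{AP}.

\section{Hurewicz images of higher Whitehead products}\label{hurewicz}

The $i$-th disc $D^2$ has three cells: the point $1$, a $1$-cell $S_i$ and a $2$-cell $D_i$. The $i$-th copy of $\cp$ has one cell in each even dimension, and we call its $2$-cell $D_i$ as well. Products of these cells make $Y_I$ a cell complex. The cellular boundary of a product is the signed sum of the cells obtained by changing one factor $D_j$ with $j\notin I$ to $S_j$. For $I\in\sk$, both $\zk$ and $Y_I$ have a cell
$$
e_I=\prod_{i\in I}D_i\times\prod_{j\notin I}S_j
$$
of dimension $m+|I|$. Let $h\colon\pi_n(\zk)\to H_n(\zk)$ be the Hurewicz homomorphism.

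\begin{lemma}\label{key}
Let $I$ be a maximal face of $\sk$, and let $w$ be a higher Whitehead product in $\cpk$ of dimension $n=m+|I|$. Suppose that every $2$-dimensional argument of $w$ is some $\mu_i$ with $i\in I$. Then $e_I$ has coefficient zero in any cellular cycle $c$ representing $h(w)\in H_n(\zk)$.
\end{lemma}

\begin{proof}
Let $w$ be the class of $f\omega$. The composite $F\xrightarrow{f}\cpk\to K(\Z^{m-|I|},2)$ is null-homotopic on the $2$-skeleton of $F$ by the assumption, and hence on $F$. By Lemma~\ref{fibre}, $f\simeq pg$ for some $g\colon F\to Y_I$. As $p$ is injective on $\pi_n$, the image of $w$ in $\pi_n(Y_I)$ is the class of $g\omega$. Since $H_n(F)=0$, it follows that the chain $q_*c$ is a boundary in $Y_I$.

The chain map $q_*$ kills the cells having a factor $S_i$ with $i\in I$, and takes every other cell to the cell of the same name. So $e_I$ has the same coefficient in $c$ as in $q_*c$. But $e_I$ occurs in no boundary in $Y_I$. Indeed, it could only come from a cell obtained by changing one of its factors $S_j$ to $D_j$, and $Y_I$ has no such cell because $I\cup\{j\}\notin\sk$.
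\end{proof}

\section{Abramyan's example of unrealizability}\label{example}

We write $\Delta(i,j,k)$ for the full simplex on $\{i,j,k\}$. In this section
$$
\sk=\big(\partial\Delta(1,2,3)*\partial\Delta(4,5,6)\big)\cup\Delta(1,2,3)\cup\Delta(4,5,6).
$$
Let $B=(D^2)^3$ and $T=(S^1)^3\subset\partial B\cong S^5$, with basepoint $\pt=(1,1,1)$. The three parts of $\sk$ give
\begin{equation}\label{union}
\zk=(\partial B\times\partial B)\cup(B\times T)\cup(T\times B).
\end{equation}

\begin{prop}\label{wedge}
$\zk\simeq(S^7)^{\vee6}\vee(S^8)^{\vee6}\vee(S^9)^{\vee2}\vee S^{10}$.
\end{prop}

\begin{proof}
Let $\iota\colon T\to\partial B$ be the inclusion. The last two parts of~\eqref{union} meet only inside the first. So $\zk$ is obtained from $\partial B\times\partial B$ by attaching $B\times T$ along the map $\id\times\iota$ on $\partial B\times T$, and $T\times B$ along the map $\iota\times\id$ on $T\times\partial B$. Since $\dim T<5$, the map $\iota$ is null-homotopic. We may therefore replace it by the constant map to $\pt$ without changing the homotopy type~\cite[Proposition~0.18]{Ha}.

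In the new complex, the images of both attaching maps lie in the contractible subcomplex $(B\times\pt)\cup(\pt\times B)=B\vee B$. Collapsing this subcomplex gives
$$
\zk\simeq(\partial B\wedge\partial B)\vee\big((B/\partial B)\wedge T\big)\vee\big(T\wedge(B/\partial B)\big)=S^{10}\vee\Sigma^6T\vee\Sigma^6T.
$$
Finally, $\Sigma T\simeq(S^2)^{\vee3}\vee(S^3)^{\vee3}\vee S^4$, because $\Sigma(X\times X')\simeq\Sigma X\vee\Sigma X'\vee\Sigma(X\wedge X')$.
\end{proof}

\begin{prop}\label{zero}
Every iterated higher Whitehead product $w\in\pi_{10}(\zk)$ has $h(w)=0$.
\end{prop}

\begin{proof}
The dimensions of the arguments of $w$ add up to $11$, so one of them is odd. That argument is nontrivial and $\zk$ is $6$-connected by Proposition~\ref{wedge}, so its dimension is at least~$7$. Hence at most two arguments are of the form $\mu_i$. Choose $a\in\{1,2,3\}$ and $b\in\{4,5,6\}$ different from their indices. Then Lemma~\ref{key} applies to $w$ and the maximal face $I=[6]\setminus\{a,b\}$.

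The last two parts of~\eqref{union} have dimension $9$. So $h(w)$ is represented by a multiple of the fundamental cycle $\partial(D_1D_2D_3)\times\partial(D_4D_5D_6)$ of $\partial B\times\partial B$. This cycle contains $e_I$ with coefficient $\pm1$, and therefore the multiple is zero.
\end{proof}

Any decomposition of $\zk$ into a wedge of spheres contains a sphere $S^{10}$, whose Hurewicz image generates $H_{10}(\zk)\cong\Z$. Since $h$ is additive, the two propositions prove the following.

\begin{theorem}[Abramyan]\label{main}
The complex $\zk$ has the homotopy type of a wedge of spheres, and its summand $S^{10}$ is not a linear combination of iterated higher Whitehead products. Thus $\sk\in B_\Delta$ and $\sk\notin W_\Delta$.\qed
\end{theorem}

\section{Products with trivial arguments}\label{trivial}

For the complex of \S\ref{example}, the word ``nontrivial'' in Definition~\ref{iterated} cannot be dropped. Essential maps with a trivial inner bracket, like the following one, are discussed by Grbi\'c, Simmons and Staniforth~\cite{GSS}.

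\begin{exm}
Identify $D^5/\partial D^5$ with $\partial B$. Collapsing $\partial D^5$ in the second coordinate gives a map
$$
S^{10}=(\partial B\times D^5)\cup(B\times\partial D^5)\longrightarrow(\partial B\times\partial B)\cup(B\times\pt)\subset\zk,
$$
whose Hurewicz image is the fundamental class of $\partial B\times\partial B$, up to sign. Its composite with $\zk\to\cpk$ is $f\omega$, where $f$ is the restriction of $\mu_1\times\mu_2\times\mu_3\times[\mu_4,\mu_5,\mu_6]$ to the fat wedge in $S^2\times S^2\times S^2\times S^5$. So this map is a product $\big[\mu_1,\mu_2,\mu_3,[\mu_4,\mu_5,\mu_6]\big]$, although the inner bracket lies in $\pi_5(\zk)=0$.
\end{exm}

Another complex does not depend on the convention. The antipodal quotient of the boundary of the icosahedron is a triangulation of $\R P^2$ with $6$ vertices, all $15$ edges, and $10$ triangles. Let $\sL$ be obtained from it by adding any one of the missing triangles.

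\begin{theorem}
The complex $\sL$ belongs to $B_\Delta$, and $H_9(\zl)\cong\Z$. If $w\in\pi_9(\zl)$ is a higher Whitehead product in $(\cp)^{\sL}$ whose $2$-dimensional arguments are among the $\mu_i$, the other arguments being arbitrary, then $h(w)=0$. Hence $\sL\notin W_\Delta$ even if trivial inner brackets are allowed.
\end{theorem}

\begin{proof}
Every $3$-cycle of edges in the icosahedron bounds a face. So the boundary of the added triangle does not lift to a loop, and it is a noncontractible simple closed curve in $\R P^2$. Cutting $\R P^2$ along it gives a disc. Thus $\sL$ consists of two discs attached to a circle with degrees $2$ and~$1$. It follows that $H_1(\sL)=0$ and that $H_2(\sL)\cong\Z$ is generated by a cycle involving all $11$ triangles. The top cells of $\zl$ are the $9$-cells $e_I$, where $I$ is a triangle of $\sL$. With suitable orientations, the cellular boundary of the cells $e_I$ is the simplicial one. Hence $H_9(\zl)\cong\Z$, and its generator has a nonzero coefficient on every $9$-cell.

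Let $w$ be the class of $f\omega$, and let $v_i\in H^2((\cp)^{\sL})$ be the basis dual to the $\mu_i$. Suppose that the classes $\mu_i$, $i\in Q$, form a proper subcollection of the arguments. Then $F$ contains the corresponding product $(S^2)^Q$, on which $f^*\prod_{i\in Q}v_i$ is nonzero. The class $\prod_{i\in Q}v_i$ is dual to the cell $\prod_{i\in Q}D_i$ of $(\cp)^6$, so this forces $Q\in\sL$. In particular, the arguments cannot be five distinct classes $\mu_i$, since $\sL$ has no face with four vertices. We may therefore take $Q$ to be the set of all indices of the $2$-dimensional arguments. This face lies in a triangle $I$ of $\sL$, and Lemma~\ref{key} gives $h(w)=0$.

To see that $\sL\in B_\Delta$, we use the desuspension argument of~\cite[Proposition~7.1]{Ab}. By~\cite{BBCG} (see also~\cite[Corollary~8.3.6]{BP}),
$$
\Sigma\zl\simeq\bigvee_{\varnothing\neq J\subset[6]}\Sigma^{|J|+2}|\sL_J|,
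$$
where $\sL_J$ is the full subcomplex on $J$. Each $\sL_J$ has free homology. For $J=[6]$ this was shown above; otherwise $\sL_J$ embeds in $\partial\Delta^4\cong S^3$, and Alexander duality applies. As $\sL_J$ is connected, $\Sigma|\sL_J|$ is simply connected with free reduced homology in degrees $2$ and $3$ only, so it is a wedge of spheres. Hence $\Sigma\zl$ is a wedge of spheres of dimensions at most $10$. Now $\zl$ contains the $5$-skeleton of $(D^2)^6$, so it is $4$-connected. By the Freudenthal theorem, $\pi_n(\zl)\to\pi_{n+1}(\Sigma\zl)$ is onto for $n\leqslant9$. Desuspending the inclusions of the spheres, we get a homology isomorphism from a wedge of spheres to $\zl$. Both spaces are simply connected, so it is a homotopy equivalence.
\end{proof}

\end{document}
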